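# Syntax and Semantics of Homotopical Linear Dependent Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an internal language theorem for linear dependent type theory. We give a version of Vákár's calculus with intensional identity types. Its strict models, localised at their weak equivalences, form the ∞-category of indexed closed symmetric monoidal ∞-categories with comprehension, sums and products over locally cartesian closed ∞-categories. The same holds with hierarchies of strict univalent universes of intuitionistic and linear types. No presentability, stability or truncation hypothesis is needed. In particular, the calculus has models in parametrised spectra and, more generally, in families with values in any presentably symmetric monoidal ∞-category over any ∞-topos. All computation rules are judgemental. The uniqueness rules for positive types are replaced by a dependent elimination rule, and we show that some such change is unavoidable.

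## Disclaimer and Acknowledgements

The proposal that linear dependent types should describe indexed monoidal ∞-categories is Schreiber's [Sc]. We start from Vákár's calculus [V], in a two-sorted form like those of [KPB, Lu]. The plan of the proof is due to Nguyen and Uemura [NU] and was developed further by Petrowitsch [Pe]. It is to treat strict and ∞-categorical models as models of one ∞-type theory, show that the cofibrant ones are strict, and apply Cisinski's approximation theorem. We also use local universes [LW], Shulman's univalent universes [Sh], and the classical tensor product of right modules over an operad [Fr]. Theorem 1 adapts an argument of Lewis [Le].

This paper adds the following.

1. A dependent elimination rule for positive linear types, which takes the place of their uniqueness rules.
2. A strictification theorem for all the linear connectives at once, including univalent universes of linear types.
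3. The resulting equivalence of homotopy theories, and hence soundness and completeness for the ∞-categorical semantics.

## Introduction

Intensional dependent type theory is a language for homotopy theory. This is made precise by the internal language theorems conjectured in [KL], which identify the homotopy theory of its models with that of suitably structured ∞-categories. They are now known for finite limits [KS, NU], for locally cartesian closed ∞-categories [Ch, Pe], and for elementary ∞-toposes [Ma, Pe].

Much of homotopy theory, however, is linear. Parametrised spectra, local systems and sheaves of modules form symmetric monoidal ∞-categories that vary over a base, and their tensor products are not cartesian. Vákár [V] introduced intuitionistic linear dependent type theory (ILDTT) and proved it sound and complete for the strict, 1-categorical form of such structures. He closed by asking for an account of parametrised spectra, for a linear analysis of homotopy type theory, and for dependent elimination rules. The intended ∞-categorical semantics had been described by Schreiber [Sc, Definition 3.6].

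Several steps have been taken since. Lundfall [Lu] gave a model indexed over groupoids, with a linear form of univalence. Isaev [Is] introduced indexed type theories and left open whether they represent all indexed ∞-categories. Riley [Ri] designed a different, bunched calculus with parametrised spectra as its intended model. Sati and Schreiber [SS] constructed a model structure on local systems of chain complexes which is monoidal when the base spaces are 1-types. To our knowledge, no internal language theorem with linear types has appeared.

We prove one. Write $\mathrm{Str}$ for the ordinary category of models of the calculus of Section 3, and $\mathrm{Hyp}$ for the ∞-category of indexed closed symmetric monoidal ∞-categories with comprehension, sums and products. These *linear hyperdoctrines* are defined in Section 4.2.

**Main Theorem.** *Localisation of contexts induces an equivalence of ∞-categories*
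$$\mathrm{Str}[\text{weak equivalences}^{-1}]\;\simeq\;\mathrm{Hyp}.$$
*The same holds when both sides carry hierarchies of univalent universes.*

The difficulty is to make linear composition, exchange and currying strict while keeping every type of linear maps homotopically correct. Our solution is to embed the linear types in right modules over a simplicial operad. This embedding does not preserve tensor products, but it is fully faithful on multilinear maps, which is all the syntax requires. In return, the tensor product of modules is an objectwise coproduct of fibre products. It therefore preserves monomorphisms and, between suitable modules, weak equivalences.

Section 1 collects the results we cite. Section 2 explains why the rules of [V] must change. Section 3 gives the syntax, Section 4 proves the theorem, and Section 5 describes models. We assume Grothendieck's axiom of universes throughout.

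## 1 Preliminaries

We write $\mathcal S$ for the ∞-category of spaces, $\mathrm{Psh}$ for presheaves of spaces, and $y$ for Yoneda embeddings.

### 1.1 Intensional Dependent Type Theory

**(P1) ∞-type theories** [NU, §3 and Theorem 4.14]. An ∞-type theory is a small ∞-category $\mathbb T$ with finite limits and a class of exponentiable maps, called representable, which is closed under composition and pullback. A model $\mathcal X$ consists of an ∞-category $\mathcal B$ of contexts with a terminal object, and a functor $\mathbb T\to\mathrm{Psh}(\mathcal B)$, written $\sigma\mapsto\mathcal X(\sigma)$. This functor preserves finite limits, representable maps, and pushforwards along them. A morphism of models consists of a functor on contexts and a natural transformation, preserving the empty context and context extension.

A model is *democratic* if every context is an iterated extension of the empty one. Evaluation at the empty context is an equivalence from democratic models to the presentable ∞-category $\mathrm{Lex}(\mathbb T,\mathcal S)$.

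∞-type theories can be presented by generators and relations, and passing to models takes colimits of theories to limits. We use two operations on a map $\tau\to\sigma$ in $\mathbb T$.

- *Inverting it* selects a full subcategory of models.
- *Adjoining a section* equips a model with a section $s$ of $\mathcal X(\tau)\to\mathcal X(\sigma)$. It equips a morphism $F$ with a homotopy $Fs\simeq s'F$ over $\sigma$.

**(P2) Localisation** [AKL; Ka; Ci, §§7.5–7.6]. Let $\mathcal B$ be the contextual category of a model of type theory with $1,\Sigma,\Pi,\mathrm{Id}$ and function extensionality. Let $\gamma:\mathcal B\to\mathcal C$ be its localisation at homotopy equivalences. Then $\mathcal C$ is locally cartesian closed, and $\gamma$ preserves the terminal object, pullbacks of context extensions, and dependent products.

Every map $\gamma\Gamma\to\gamma\Gamma'$ is homotopic to the image of a map in $\mathcal B$. Every object over $\gamma\Gamma$ is equivalent to some $\gamma(\Gamma.X)$. Its sections up to homotopy are the terms of $X$ up to propositional equality.

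**(P3) Approximation** [Ci, Theorem 7.6.15, dualised]. Let $\Phi$ be a functor from a category of cofibrant objects to an ∞-category with finite colimits. Suppose that:

- $\Phi$ preserves the initial object and pushouts along cofibrations;
- $\Phi$ inverts exactly the weak equivalences;
- every map $\Phi T\to H$ is equivalent, under $\Phi T$, to the image of a map $T\to T'$.

Then $\Phi$ is a localisation at the weak equivalences.

**(P4) Injective model structures** [HTT, A.3.3 and 4.2.4.4; Sh, Theorem 5.22 and §8]. Simplicial presheaves on a small simplicial category form a right proper simplicial model category presenting the presheaf ∞-topos. The cofibrations are the monomorphisms, the weak equivalences are objectwise, and every fibration is objectwise a Kan fibration.

For each sufficiently large inaccessible $\kappa$ there is a univalent fibration with fibrant base $\mathsf U_\kappa$ whose pullbacks are exactly the fibrations with $\kappa$-small fibres. In the ∞-topos, univalence says that $\mathsf U_\kappa$ represents a subpresheaf of the presheaf of cores of slices [GK].

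We also use the following *filler principle*, in these model categories and their slices. The strict fillers of a square with a cofibration on the left and a fibration on the right form a Kan complex, which presents the space of fillers in the ∞-category. So every filler in the ∞-category is homotopic to a strict one.

### 1.2 Linear Type Theory and ∞-Operads

**(P5) Segal operads** [CM1, CM2, CHH]. A Segal operad is a presheaf of spaces $L$ on the category of trees, such that $L(t)$ is the limit of its values on the corollas and edges of $t$. It has a space $L_0$ of colours and spaces $L(A_1,\dots,A_n;B)$ of operations. The set-valued Segal operads are the symmetric multicategories.

A Segal operad is *complete* if $L_0$ is the core of its underlying ∞-category. Complete Segal operads are equivalent to Lurie's ∞-operads. They form a reflective subcategory, and the reflection map is fully faithful and essentially surjective.

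If $L\to L'$ is fully faithful, then $L(t)$ is the pullback of $L'(t)$ along the map on colourings of the edges of $t$. Hence a lift through $L\to L'$ is the same as a lift on colours.

Simplicial operads form a combinatorial model category presenting ∞-operads, with $O$ sent to the completion of $\operatorname{colim}_{[n]}O_n$. By [HA, 1.3.4.25], any diagram of ∞-operads indexed by an ordinary category is presented by a strict diagram of fibrant simplicial operads.

Finally, a symmetric monoidal ∞-category is an ∞-operad with objects $I$ and $A\otimes B$ and operations into them that induce equivalences
$$L(\Xi,I;C)\simeq L(\Xi;C),\qquad L(\Xi,A\otimes B;C)\simeq L(\Xi,A,B;C)$$
for all lists $\Xi$. Symmetric monoidal functors are the maps preserving these objects and operations.

## 2 A Homotopical Linear Dependent Type Theory?

One might hope to make the identity types of ILDTT intensional and keep all its other rules. The unit type already prevents this.

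**Theorem 1 (Obstruction).** *Consider a model of ILDTT whose $I$-type satisfies the judgemental uniqueness rule and commuting conversions of [V]. Let $G$ be a functor from its intuitionistic contexts to spaces that preserves finite powers of the context $(x:I)$. Then the component of $*$ in $G(x:I)$ is a product of Eilenberg–Mac Lane spaces. In particular, $G(x:I)$ is not $\Omega^\infty\mathbb S$.*

*Proof.* For terms $a,b:I$ without linear variables, put $a\cdot b=\text{let }a\text{ be }*\text{ in }b$. The computation and uniqueness rules make $*$ a two-sided unit. The commuting conversions give associativity. They also give $a\cdot(b\cdot *)\equiv b\cdot(a\cdot *)$, which is commutativity.

So $G$ defines a product-preserving functor from the Lawvere theory of commutative monoids to spaces. By the Badzioch–Bergner theorem [HTT, §5.5.9], it is presented by a simplicial commutative monoid. The identity component of such a monoid is a product of Eilenberg–Mac Lane spaces, by the theorem of Moore and Dold–Thom.

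In such a product, precomposition with the Hopf map is zero as a map $\pi_2\to\pi_3$. In each component of $\Omega^\infty\mathbb S$ it sends $\eta^2$ to $\eta^3\neq0$. ∎

The same obstruction applies to $!$, since with its uniqueness rule and commuting conversions $!\top$ satisfies the rules of $I$.

We therefore distinguish two kinds of connectives. The *negative* ones are determined by maps into them. They include those of the linear logical framework [CP], and they keep all their judgemental rules. The *positive* ones are determined by maps out of them. They keep judgemental computation, and their uniqueness rules become propositional.

We also need a separate sort of intuitionistic types. Spaces of the form $\Omega^\infty A$ are always inhabited, whereas identity types need not be.

## 3 Syntax

We present the calculus as a generalised algebraic theory, with substitution as an explicit operation. Its term models are thus its free models.

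### Judgements

There are four judgements, together with their equalities:
$$\Gamma\vdash X\ \mathrm{type},\qquad \Gamma\vdash a:X,\qquad \Gamma\vdash A\ \mathrm{lin},\qquad \Gamma;\Xi\vdash t:A .$$
Here $\Gamma$ is a context of intuitionistic types and $\Xi$ is a list of linear types. Types of both kinds depend only on $\Gamma$. We write $\mathrm{Hom}(\Xi;A)$ for the collection of terms $\Gamma;\Xi\vdash t:A$.

### Structural Rules

The first two judgements have the usual structural rules of dependent type theory. The linear judgement has the variable, exchange and substitution rules, with equations making it a symmetric multicategory in each context $\Gamma$. This structure, and everything below, commutes strictly with substitution for intuitionistic variables.

### Logical Rules

**Negative types.** Each has a formation rule and its usual elimination terms, and these induce the bijection shown in the table. This is equivalent to the usual introduction, computation and uniqueness rules. For the four linear types, the bijection is required in every linear context $\Xi$.

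| Type | Its terms correspond to |
|---|---|
| $1$ | the empty tuple |
| $\Sigma_{x:X}Y$ | pairs $a:X$, $b:Y[a/x]$ |
| $\Pi_{x:X}Y$ | terms $\Gamma,x:X\vdash b:Y$ |
| $MA$ (intuitionistic) | terms $\Gamma;\cdot\vdash t:A$ |
| $\top$ | the empty tuple |
| $A\mathbin{\&}B$ | elements of $\mathrm{Hom}(\Xi;A)\times\mathrm{Hom}(\Xi;B)$ |
| $A\multimap B$ | elements of $\mathrm{Hom}(\Xi,A;B)$ |
| $\Pi^\ell_{x:X}B$ | terms $\Gamma,x:X;\Xi\vdash t:B$ |

For $\Xi=A_1,\dots,A_n$, put $[\Xi;B]=M(A_1\multimap\cdots\multimap A_n\multimap B)$. Its terms are the elements of $\mathrm{Hom}(\Xi;B)$.

**Induction rules.** Let $r:\Gamma.\Theta\to\Gamma.\Theta'$ be a definable map of telescopes over $\Gamma$ with a judgemental retraction. The *induction rule for $r$* is
$$\frac{\Gamma.\Theta'\vdash Z\ \mathrm{type}\qquad \Gamma.\Theta\vdash z:Z[r]}{\Gamma.\Theta'\vdash \mathrm{ind}(z):Z}\qquad\text{with}\qquad \mathrm{ind}(z)[r]\equiv z .$$

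**Identity types.** We have $\mathrm{Id}_X(x,x')$ and $\mathrm{refl}$. The usual eliminator is the induction rule for $x\mapsto(x,x,\mathrm{refl})$. Following [Ga], function extensionality is the induction rule for
$$f\mapsto(f,f,\lambda x.\mathrm{refl}),$$
whose target is the telescope of two functions and a homotopy between them.

**Positive types.** Each positive linear type $P$ comes with a notion of case analysis. The negative rules give $\mathrm{Case}_P(\Xi;C)\cong\mathrm{Hom}(\Xi;K_PC)$.

| $P$ | $\mathrm{Case}_P(\Xi;C)$ | $K_PC$ |
|---|---|---|
| $I$ | $\mathrm{Hom}(\Xi;C)$ | $C$ |
| $A\otimes B$ | $\mathrm{Hom}(\Xi,A,B;C)$ | $A\multimap B\multimap C$ |
| $0$ | a point | $\top$ |
| $A\oplus B$ | $\mathrm{Hom}(\Xi,A;C)\times\mathrm{Hom}(\Xi,B;C)$ | $(A\multimap C)\mathbin{\&}(B\multimap C)$ |
| $\Sigma^\ell_{x:X}A$ | $\mathrm{Hom}(\Xi,A;C)$ over $\Gamma,x:X$ | $\Pi^\ell_{x:X}(A\multimap C)$ |

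Besides formation, there are four rules.

- **(I)** There is a constructor $\iota\in\mathrm{Case}_P(\cdot;P)$. Substituting it defines $\rho:\mathrm{Hom}(\Xi,P;C)\to\mathrm{Case}_P(\Xi;C)$.
- **(E)** There is an eliminator $\mathrm{elim}\in\mathrm{Hom}(K_PC,P;C)$.
- **(C)** The element $\rho(\mathrm{elim})$ corresponds to the identity of $K_PC$.
- **(D)** The map $e:M(K_PC)\to M(P\multimap C)$ given by $k\mapsto\lambda z.\mathrm{elim}(k,z)$ has an induction rule. Its retraction is $\rho$, by (C).

For example, $\text{let }t\text{ be }x\otimes y\text{ in }c$ is $\mathrm{elim}(\lambda x.\lambda y.c,\,t)$. Rule (D) is the dependent elimination rule. It says that to prove something about all linear maps out of $P$, it suffices to treat those defined by cases.

**Universes (optional).** For each $i\in\mathbb N$ there are closed intuitionistic types $U_i$ and $U_i^\ell$. They carry families $\mathrm{El}$ of intuitionistic and linear types respectively. We add negative types $\mathrm{Lift}\,X$ and $\mathrm{Lift}\,A$, whose terms correspond to those of $X$ and $A$.

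If the type arguments of a former are decoded from codes, then the result has a code that decodes to it *judgementally*. The level of this code is the maximum of the levels of the arguments, or $0$ if there are none, except that $\mathrm{Lift}$ raises the level by one. Both $U_i$ and $U_i^\ell$ have codes in $U_{i+1}$.

Univalence is the induction rule for $u\mapsto(u,u,\mathrm{id})$, into the telescope of two codes and a bi-invertible map between their decodings. For $U_i^\ell$, these maps are linear.

### Some Basic Results

**Theorem 2 (Relation with ILDTT).**

(a) *A map with an induction rule is a homotopy equivalence.*

(b) *Two elements of $\mathrm{Hom}(\Xi,P;C)$ with the same image under $\rho$ are propositionally equal in $[\Xi,P;C]$. Hence the uniqueness rules and commuting conversions for the five positive types hold propositionally.*

(c) *Read an intuitionistic assumption $x:A$ of [V] as $x:MA$, and put*
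$$!A=\Sigma^\ell_{x:MA}I,\qquad \mathrm{Id}_{!A}(a,a')=\Sigma^\ell_{q:\mathrm{Id}_{MA}(a,a')}I .$$
*Then all formation, introduction, elimination and computation rules of [V] are derivable.*

*Proof.* (a) Let $r'$ be the retraction of $r$. Apply the induction rule to the type $\mathrm{Id}(rr'v,v)$, using reflexivity as $z$.

(b) Currying replaces $C$ by $\Xi\multimap C$, so we may assume $\Xi$ is empty. By the proof of (a), each $f$ is propositionally equal to $e\rho f$. The two sides of a uniqueness rule or commuting conversion, viewed as functions of the term being eliminated, have the same image under $\rho$ by (C).

(c) Only $!$ and $\mathrm{Id}_{!A}$ need comment. The rules for $!$ follow as in [V, Theorem 3]. To eliminate $\mathrm{Id}_{!A}$ into a linear family $D$ with linear context $\Xi$, first eliminate $\Sigma^\ell$ and $I$. Then use identity induction with motive $[\Xi;D]$ and apply the result to the variables of $\Xi$. Each of these steps computes judgementally. ∎

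## 4 Semantics

We first define one ∞-category of models that contains both the strict models and the linear hyperdoctrines. We then show that strict models can be localised to hyperdoctrines and that every model can be covered by a strict one. All statements hold with or without universes.

### 4.1 Tautological Models

Let $\mathbb T_0$ be the ∞-type theory freely generated by a representable map $\mathrm{Tm}\to\mathrm{Ty}$ and a Segal operad $L$. The colours $L_0$ are the linear types, and the operations are the linear terms.

An *instance* of a type former is a choice of its arguments in some context. A *candidate* for an instance is a type of the appropriate kind, together with:

- its elimination terms, for a negative former;
- the term $\mathrm{refl}$, for $\mathrm{Id}$;
- the constructor $\iota$, for a positive former.

We obtain $\mathbb T$ from $\mathbb T_0$ by going through Section 3 in order. For each former we adjoin a section choosing a candidate for each instance. For negative formers we invert the maps in the first table, one for each length of $\Xi$. We adjoin sections choosing each $\mathrm{elim}$ and each $\mathrm{ind}$, together with its computation equation. For universes, we adjoin $U_i$ and $U_i^\ell$ with their families, and each code together with its decoding equation.

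Let $\mathrm{Mod}\simeq\mathrm{Lex}(\mathbb T,\mathcal S)$ be the ∞-category of democratic models. In such a model, judgemental equalities are interpreted as paths. A model is *strict* if it is set-valued. By (P5), the strict models are exactly the models of Section 3, with morphisms preserving all structure on the nose. They form an ordinary category $\mathrm{Str}$, which is a full subcategory of $\mathrm{Mod}$.

**Definition 1.** A morphism $F$ in $\mathrm{Mod}$ is a *trivial fibration* if, in every context $\Gamma$ of its source, it is surjective on path components of types, of linear types, and of terms of each type.

A morphism $F$ in $\mathrm{Str}$ is a *weak equivalence* if, in every context $\Gamma$, it is surjective on types and linear types up to equivalence, and on terms of each type up to propositional equality.

The second definition extends that of [KL]. Linear terms need no separate clause, since they are the terms of $[\Xi;B]$.

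Trivial fibrations are the maps with the right lifting property against a set of maps between corepresentable objects of $\mathrm{Lex}(\mathbb T,\mathcal S)$. These maps freely add a type, a linear type or a term in a context of length $n$. We call the maps they generate *cofibrations*. By the small object argument, every morphism factors as a cofibration followed by a trivial fibration.

### 4.2 Categorical Semantics

#### Linear Hyperdoctrines

**Definition 2.** A *linear hyperdoctrine* consists of a small locally cartesian closed ∞-category $\mathcal C$ and a functor $\mathcal L$ from $\mathcal C^{op}$ to small symmetric monoidal ∞-categories, satisfying the following conditions.

1. Each $\mathcal L(\Gamma)$ is closed and has finite products and coproducts. The reindexing functors $f^*$ preserve these and the internal homs.
2. Each $f^*$ has a left adjoint $f_!$ and a right adjoint $f_*$, satisfying the Beck–Chevalley conditions for all pullback squares.
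3. For each $A\in\mathcal L(\Gamma)$, the presheaf $f\mapsto\mathrm{Map}(I,f^*A)$ on $\mathcal C_{/\Gamma}$ is represented by an object $MA$.

A morphism consists of a functor $F$ and a symmetric monoidal transformation $\mathcal L\to F^*\mathcal L'$, preserving all this structure. This defines the ∞-category $\mathrm{Hyp}$.

A *hierarchy of universes* consists of increasing sequences of representable subpresheaves of $\Gamma\mapsto(\mathcal C_{/\Gamma})^\simeq$ and of $\Gamma\mapsto\mathcal L(\Gamma)^\simeq$. Each level is closed under all type formers, with identity types read as diagonals. The two representing objects at each level belong to the next. Morphisms must send universal families to universal families.

#### Semantic Type Formers

Call a model of $\mathbb T_0$ *univalent* if each map $\mathrm{Ty}(\Gamma)\to(\mathcal B_{/\Gamma})^\simeq$ is an equivalence and each $L(\Gamma)$ is complete.

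Call a candidate *good* if the following holds after every substitution.

- For a negative former, elimination induces the equivalence in the first table.
- For $\mathrm{Id}$, the map $x\mapsto(x,x,\mathrm{refl})$ is an equivalence of contexts.
- For a positive former, $\rho$ is an equivalence for all $\Xi$ and $C$.

**Theorem 3 (Semantic type formers).** *The ∞-category $\mathrm{Hyp}$ is equivalent to the full subcategory of $\mathrm{Mod}$ on the univalent models.*

*For $\mathcal X\in\mathrm{Mod}$ and $H=(\mathcal C,\mathcal L)\in\mathrm{Hyp}$, the space $\mathrm{Map}(\mathcal X,H)$ is a union of components of the space of pairs*
$$(F:\mathcal B\to\mathcal C,\quad \varphi:L\to F^*\mathcal L).$$
*A pair belongs to it if and only if $F$ preserves the terminal object and pullbacks of context extensions, and the pair sends chosen candidates to good ones. With universes, it must also send the families $\mathrm{El}$ to the universal families.*

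*Proof.* We begin with $\mathbb T_0$. In a univalent model every map of contexts is a context extension, so the base has finite limits. Conversely, an ∞-category $\mathcal C$ with finite limits carries a univalent representable map, whose types are objects of slices and whose terms are sections.

An action of $F$ on types and terms is a natural choice, for each type $X$ over $\Gamma$, of an object over $F\Gamma$ identified with $F(\Gamma.X)$. Such a choice exists exactly when $F$ preserves pullbacks of context extensions, and the space of choices is then contractible.

Next consider candidates in a univalent model. A good candidate is a representing or corepresenting object for a fixed functor, together with a universal element. So the good candidates for an instance form an empty or contractible union of components of the space of all candidates.

They always exist for $1$, $\Sigma$ and $\mathrm{Id}$. For $I$ and $\otimes$, their existence says that $\mathcal L$ takes values in symmetric monoidal ∞-categories, by (P5). For the other formers, it gives the remaining conditions of Definition 2. Stability under substitution is the preservation or Beck–Chevalley condition. The parameter $\Xi$ in the positive case expresses distributivity and Frobenius reciprocity, which follow from closedness of the fibres and of reindexing.

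Now consider an induction rule for $r$ in a univalent model. Apply it to the type whose context extension is $r$ itself. This gives a section of $r$. As $r$ also has a retraction, it is an equivalence. Conversely, if $r$ is an equivalence, then for each $(Z,z)$ the space of terms $\mathrm{ind}(z)$ with a computation path is contractible.

Identity induction therefore says exactly that the chosen candidate is good. The map defining function extensionality is then automatically an equivalence.

For a positive former, (E), (C) and (D) imply that $\rho:M(P\multimap C)\to M(K_PC)$ is an equivalence for every $C$. Replacing $C$ by $\Xi\multimap C$ shows that the candidate is good. Conversely, for a good candidate the space of eliminators with a computation path is contractible, and $e$ is an equivalence.

Thus each adjoined section either chooses good candidates or is a section of a map that is an equivalence in the model. In either case it is unique up to contractible choice. By (P1), a morphism into the model needs one compatibility homotopy for each section. For a section of the first kind, the space of such homotopies is contractible if chosen candidates go to good ones, and empty otherwise. For the second kind it is always contractible.

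Finally, consider universes. In a univalent model the type of bi-invertible maps represents the presheaf of equivalences. The univalence rule therefore says that $\mathrm{El}:\mathrm{Tm}(U_i)\to\mathrm{Ty}$ is a monomorphism, and likewise for $U_i^\ell$. So universes are representable subpresheaves. Codes exist, uniquely, exactly when these form a hierarchy. The space of equivalences between a given family and a univalent one is empty or contractible, which gives the statement about morphisms. ∎

#### From Strict Models to Hyperdoctrines

**Theorem 4 (Localisation).** *For each strict model $\mathcal T$ there are a hyperdoctrine $\mathrm{Loc}\,\mathcal T$ and a morphism $q:\mathcal T\to\mathrm{Loc}\,\mathcal T$ with the following properties.*

(a) *The base of $\mathrm{Loc}\,\mathcal T$ is the localisation of the contexts of $\mathcal T$, and $q$ is a trivial fibration.*

(b) *For $H\in\mathrm{Hyp}$, composition with $q$ gives $\mathrm{Map}(\mathrm{Loc}\,\mathcal T,H)\simeq\mathrm{Map}(\mathcal T,H)$. In particular, $\mathrm{Loc}$ is a functor.*

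(c) *A morphism $\mathcal T\to H$ is a trivial fibration if and only if the induced morphism $\mathrm{Loc}\,\mathcal T\to H$ is an equivalence.*

(d) *The functor $\mathrm{Loc}$ inverts exactly the weak equivalences.*

*Proof.* (a) Let $\gamma:\mathcal B\to\mathcal C$ be as in (P2). Left Kan extension $\gamma_!$ preserves finite products, because $\gamma$ does. Put $L'(t)=\gamma_!L(t)$ for each tree $t$, and let $E(t)$ be the set of edges of $t$.

Colour these edges by linear types over $\Gamma$. The corresponding fibre of $L(t)\to L_0^{E(t)}$ is represented by the product over $\Gamma$ of the types $[\Xi_v;B_v]$, where $v$ ranges over the vertices of $t$.

Write $L_0^{E(t)}$ as the colimit of its elements. Then $L(t)$ is the colimit of these context extensions. As $\gamma$ preserves their pullback squares, descent in $\mathrm{Psh}(\mathcal C)$ [HTT, 6.1.3.9] applies. It shows that the corresponding fibre of $L'(t)\to (L_0')^{E(t)}$ is represented by the image under $\gamma$ of the same context extension. This identification is natural in $t$.

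These colourings cover $(L'_0)^{E(t)}$, so $L'$ satisfies the Segal condition. Let $\mathcal L$ be its objectwise completion. By (P2), every object of $\mathcal L(\gamma\Gamma)$ is equivalent to the image of a linear type over $\Gamma$. Its spaces of operations are the spaces of sections of the objects $\gamma(\Gamma.[\Xi;B])$. Composition is induced by syntactic composition.

Consequently every instance, substitution and choice of test objects $\Xi,C$ in $(\mathcal C,\mathcal L)$ comes from $\mathcal T$, up to equivalence. We can therefore check in $\mathcal T$ that the images of the chosen candidates are good.

- For negative formers, the comparison maps come from isomorphisms of types, such as $[\Xi;\Pi^\ell_xB]\cong\Pi_x[\Xi;B]$. The functor $\gamma$ preserves the products and dependent products involved.
- For positive formers, $\rho:[\Xi,P;C]\to[\Xi;K_PC]$ is a homotopy equivalence, by Theorem 2(a) for the target $\Xi\multimap C$.
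- For $\mathrm{Id}$, Theorem 2(a) applies directly.

With universes, the images of the families $\mathrm{El}$ are univalent by Theorem 2(a). They form a hierarchy, since every map into the image of a universe is homotopic to a strict one.

By Theorem 3, $\mathrm{Loc}\,\mathcal T=(\mathcal C,\mathcal L)$ is a hyperdoctrine and $q$ is a morphism. The surjectivity just noted, together with (P2), makes $q$ a trivial fibration.

(b) A morphism $\mathcal T\to H$ sends $x\mapsto(x,x,\mathrm{refl})$ to an equivalence. Every context of $\mathcal T$ is isomorphic to a single closed type. So the morphism sends propositionally equal maps to homotopic maps, and hence inverts homotopy equivalences.

By the universal properties of $\gamma$, of $\gamma_!$ and of completion, the pairs $(F,\varphi)$ on $\mathcal T$ for which $F$ inverts homotopy equivalences correspond to the pairs on $\mathrm{Loc}\,\mathcal T$. The conditions of Theorem 3 match on the two sides. Indeed, every pullback square and every instance in $\mathrm{Loc}\,\mathcal T$ comes from $\mathcal T$, and good candidates are unique.

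(c) One direction follows from (a). For the other, let $\bar F:\mathrm{Loc}\,\mathcal T\to H$ be induced by a trivial fibration. For each $Y\to\Gamma$ in $\mathcal C$, the map from sections of $Y$ to sections of $\bar FY$ is surjective on components.

The paths between two sections are the sections of their equaliser, which $\bar F$ preserves. So all iterated diagonals of this map are also surjective on components, and the map is an equivalence.

Mapping spaces in $\mathcal C$ and spaces of operations in $\mathcal L$ are spaces of sections of objects that $\bar F$ preserves. Hence $\bar F$ is fully faithful on both. Surjectivity on types and linear types gives essential surjectivity.

(d) Let $F:\mathcal T\to\mathcal T'$ be a morphism of strict models. By (c), $\mathrm{Loc}\,F$ is an equivalence exactly when $q'F$ is a trivial fibration. By (P2) and the description of operations above, the trivial fibration $q'$ identifies precisely the equivalent types and the propositionally equal terms. So this condition is that of Definition 1. ∎

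### 4.3 Strictification

**Theorem 5 (Coherence).** *Every $\mathcal X\in\mathrm{Mod}$ receives a trivial fibration from a strict model in a larger Grothendieck universe. Consequently, every cofibrant object of $\mathrm{Mod}$ is strict.*

The proof occupies this subsection. We do not assume that $\mathcal X$ is univalent. This generality is what gives the second assertion.

#### Passing to an Ordinary Site

Let $\mathcal B$ be the ∞-category of contexts of $\mathcal X$.

**Lemma 1.** *There are a small ordinary category $D$ and a functor $\delta:D\to\mathcal B$ such that $\delta^*:\mathrm{Psh}(\mathcal B)\to\mathrm{Psh}(D)$ is fully faithful and preserves pushforwards.*

*Proof.* Present $\mathcal B$ by a simplicial category $\mathbf B$. Then $\mathcal B$ is the colimit of the ordinary categories $\mathbf B_n$. Let $D\to\Delta$ be their Grothendieck construction. Its objects are pairs $([n],b)$. A morphism $([n],b)\to([m],b')$ is an $n$-simplex of $\Delta^m\times\mathbf B(b,b')$.

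The colimit is the localisation $\delta$ of $D$ at the cartesian arrows [HTT, 3.3.4.3]. Hence $\delta^*$ is fully faithful.

For $Y\in\mathrm{Psh}(D)$, the natural map
$$\operatorname{colim}_{[n]}Y([n],b)\longrightarrow(\delta_!Y)(b)$$
is an equivalence. Indeed, both sides preserve colimits in $Y$, and for $Y=y([m],b')$ both give $\mathbf B(b,b')$.

Colimits of spaces are universal. So for maps $Z\to Z'$ and $Y\to\delta^*Z'$ we obtain
$$\delta_!(Y\times_{\delta^*Z'}\delta^*Z)\simeq\delta_!Y\times_{Z'}Z .$$
Passing to right adjoints shows that $\delta^*$ preserves pushforwards. ∎

Put $\mathcal E=\mathrm{Psh}(D)$. By Lemma 1, the formula
$$\widehat{\mathcal X}(\sigma)=\mathrm{Map}_{\mathcal E}(-,\delta^*\mathcal X(\sigma))$$
defines a large model whose contexts are the objects of $\mathcal E$. It has the same values as $\mathcal X$ at the empty context, so it defines the same object of $\mathrm{Lex}(\mathbb T,\mathcal S)$. Write $\widehat L$ for its Segal operad.

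Let $\mathbf E$ be the injective model category of simplicial presheaves on $D$, and let $\lambda:\mathbf E\to\mathcal E$ be its localisation.

#### Right Modules

By (P5), the completion of $\widehat L|_D$ is presented by a strict presheaf $O$ of fibrant simplicial operads on $D$.

Define a simplicial category $\widetilde D$ as follows. An object is a pair $(d,\Xi)$, where $\Xi$ is a finite list of colours of $O(d)$. A morphism $(d',\Xi')\to(d,\Xi)$ consists of:

- a map $u:d'\to d$;
- a function from the positions of $\Xi'$ to those of $\Xi$;
- for each position of $\Xi$, an operation of $O(d')$ from the sublist of $\Xi'$ over that position to the corresponding entry of $u^*\Xi$.

Let $p:\widetilde D\to D$ be the projection, and let $\mathbf R$ be the injective model category of simplicial presheaves on $\widetilde D$. A *module over* $V\in\mathbf E$ is an object of the slice $\mathbf R(V)=\mathbf R/p^*V$. We regard modules as presheaves of sets on a category of elements, so that reindexing in $V$ is strict.

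Define
$$(A\otimes B)(d,\Xi)=\coprod_{S}A(d,\Xi|_S)\times_{V(d)}B(d,\Xi|_{S^c}),\tag{1}$$
where $S$ ranges over subsets of the positions of $\Xi$. Morphisms of $\widetilde D$ act by taking the preimage of $S$. The unit $\mathbf I$ has value $V(d)$ on the empty list and is empty on all other lists.

This is a symmetric monoidal structure that preserves colimits in each variable, so it is closed. For each $f:W\to V$, reindexing $f^*$ is symmetric monoidal and has adjoints $f_!$ and $f_*$.

Put $(MA)(d)=A(d,\cdot)$, the value on the empty list. Only empty lists map to an empty list. Hence $M:\mathbf R(V)\to\mathbf E/V$ is right adjoint to $(f:W\to V)\mapsto f_!\mathbf I$.

Call a module $A$ *flat* if $A\to p^*V$ is objectwise a Kan fibration. Fibrant modules are flat, by (P4).

**Lemma 2.** *Let $A$ be flat and let $f$ be a fibration in $\mathbf E$.*

(a) *Flat modules contain $\mathbf I$ and are closed under $\otimes$, finite coproducts, $f_!$ and arbitrary reindexing. These operations preserve weak equivalences between flat modules.*

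(b) *The functors $A\otimes-$, $f_!$ and $f^*$, and the left adjoint of $M$, are left Quillen. In particular, $A\multimap-$, $f_*$ and $M$ preserve fibrant objects and compute derived right adjoints on them.*

(c) *Reindexing commutes with all these operations up to canonical isomorphism.*

*Proof.* Monomorphisms, weak equivalences and flatness are objectwise conditions. So (a) and (b) follow from (1) and right properness of simplicial sets.

For arbitrary $g$, the functors $g_!$ satisfy the Beck–Chevalley condition, and (1) gives
$$g_!(g^*A\otimes B)\cong A\otimes g_!B .$$
Passing to right adjoints proves (c) for $f_*$ and $\multimap$. The other cases are objectwise. ∎

Let $\mathcal R(V)$ be the localisation of the flat modules at weak equivalences. By Lemma 2(a) and [HA, 4.1.7.4], it is a symmetric monoidal ∞-category, functorially in $V$.

Flat modules include all fibrant ones, and their pullbacks are homotopy pullbacks. So the underlying ∞-category of $\mathcal R(V)$ is, naturally in $V$, the slice $\mathrm{Psh}(\widetilde D)_{/p^*\lambda V}$. By descent, $\mathcal R$ factors through a limit-preserving functor on $\mathcal E^{op}$. We denote this by $\mathcal R$ too.

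**Lemma 3.** *There is a fully faithful map $j:\widehat L\to\mathcal R$ of presheaves of Segal operads on $\mathcal E$. It sends good candidates for $\top$, $\&$, $\multimap$ and $\Pi^\ell$ to the terminal object, product, internal hom and right adjoint $f_*$ in $\mathcal R$.*

*Proof.* The representable presheaf $y(d,\Xi)$ is a flat module over $yd$, because $yd$ is discrete and $O$ is fibrant. A morphism into a concatenated list amounts to a partition of its source together with two morphisms. Hence (1) gives
$$y(d,\Xi)\otimes y(d,\Xi')\cong y(d,\Xi\Xi').$$
Also $u^*y(d,\Xi)\cong y(d',u^*\Xi)$ for $u:d'\to d$.

Therefore $a\mapsto\Delta^n\times y(d,a)$ defines maps of operads
$$O(d)_n\longrightarrow\mathcal R(\Delta^n\times yd)\simeq\mathcal R(yd),$$
natural in $[n]$ and $d$. Take the colimit over $[n]$. On spaces of operations, the resulting map is
$$O(d)(\Xi;b)\longrightarrow\mathrm{Map}_{\mathcal R(yd)}\big(y(d,\Xi),y(d,b)\big),$$
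which is an equivalence by the Yoneda lemma.

As $\mathcal R(yd)$ is complete, this map extends to the completion and gives a fully faithful map $\widehat L(yd)\to\mathcal R(yd)$. Both $\widehat L$ and $\mathcal R$ take colimits in $\mathcal E$ to limits. So the map extends uniquely to $\mathcal E$, and it remains fully faithful because limits preserve that property.

For a module $N$ over $V$, the homotopy fibre of $N(d,\Xi)$ over $v\in V(d)$ is
$$\mathrm{Map}_{\mathcal R(yd)}(y(d,\Xi),v^*N).$$
Each $y(d,\Xi)$ is equivalent to a tensor product of objects in the image of $j$. Thus equivalences in $\mathcal R(V)$ are detected by the spaces $\mathcal R(yd)(j\Xi;v^*-)$, for lists $\Xi$ of linear types of $\widehat{\mathcal X}$ over $yd$.

Let $\nu$ be a good candidate for one of the four formers, and let $N$ be the corresponding construction in $\mathcal R(V)$. The elimination terms of $\nu$ give a comparison map $j\nu\to N$. For $\nu=\alpha\multimap\beta$, suppressing $v^*$, it induces on the test spaces the composite
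$$\mathcal R(j\Xi;j\nu)\simeq\widehat L(\Xi;\nu)\simeq\widehat L(\Xi,\alpha;\beta)\simeq\mathcal R(j\Xi,j\alpha;j\beta)\simeq\mathcal R(j\Xi;N).$$
So it is an equivalence. The same calculation works for $\top$ and $\&$. For $\Pi^\ell$ it works using Lemma 2(c) and full faithfulness of $j$ over the extended context. ∎

#### The Strict Model

A *marked fibration* over $V\in\mathbf E$ consists of a fibration $Y\to V$, a type $\xi$ of $\widehat{\mathcal X}$ over $\lambda V$, and an equivalence $\lambda Y\simeq\lambda V.\xi$ over $\lambda V$.

A *marked module* over $V$ consists of a fibrant module $A$, a linear type $\alpha$ of $\widehat{\mathcal X}$ over $\lambda V$, and an equivalence $A\simeq j\alpha$ in $\mathcal R(V)$.

Define a set-valued model $\mathcal T$ of $\mathbb T_0$ with category of contexts $\mathbf E$ by
$$\mathrm{Ty}=\coprod_{\text{marked }Y\to V}yV,\qquad \mathrm{Tm}=\coprod_{\text{marked }Y\to V}yY,\qquad L_0=\coprod_{\text{marked }A\text{ over }V}yV .$$
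An operation of $L(\Gamma)$ is a module map $A_1\otimes\dots\otimes A_n\to B$ between the pullbacks of the given modules to $\Gamma$.

By the Yoneda lemma, the markings define maps from $\mathrm{Ty}$ and $\mathrm{Tm}$ to the types and terms of $\widehat{\mathcal X}$. They respect context extension, because $\lambda$ preserves pullbacks of fibrations.

Localisation defines a map $L\to\lambda^*\mathcal R$, and the markings lift it through $j$ on colours. By (P5), it lifts to $L\to\lambda^*\widehat L$. We thus have a morphism of $\mathbb T_0$-models
$$F:\mathcal T\longrightarrow\widehat{\mathcal X}.$$

Every type or linear type of $\widehat{\mathcal X}$ over $\lambda V$ marks some fibration or fibrant module over $V$. Every term lifts, by the filler principle. So $F$ has the surjectivity properties of a trivial fibration in every context. It remains to extend $\mathcal T$ and $F$ along the rules.

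**Lemma 4.** *Suppose that $\mathcal T$ and $F$ have been extended along some of the rules, and that the next rule adjoins a section $s$ of $\tau\to\sigma$. Suppose that each $a\in\mathcal T(\sigma)(W)$ has a lift $b\in\mathcal T(\tau)(W)$ with $Fb\simeq s(Fa)$ over $Fa$. Then $\mathcal T$ and $F$ extend along this rule.*

*Proof.* We claim that $\mathcal T(\sigma)$ is a coproduct of representable presheaves. This holds for $\mathrm{Ty}$, $\mathrm{Tm}$ and $L_0$ by definition. The presheaf of $n$-ary operations is a coproduct over tuples of marked modules. Each summand is represented by $M(A_1\multimap\cdots\multimap A_n\multimap B)$, formed over the product of their bases.

A map from a representable presheaf to a coproduct lands in a single summand. Since $\mathbf E$ is locally cartesian closed, finite limits and pushforwards along representable maps can therefore be computed summand by summand. They again give coproducts of representables. The object $\sigma$ is built by these operations, which proves the claim.

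Choose $b$ and the homotopy for the generic element of each summand. By the Yoneda lemma, these choices give a section in $\mathcal T$ and the compatibility homotopy required by (P1). ∎

We now verify the hypothesis of Lemma 4 for each rule, first without universes.

**Negative types.** For $1$, $\Sigma$ and $\Pi$, use the identity, composite and pushforward of fibrations. For $M$, $\top$, $\&$, $\multimap$ and $\Pi^\ell$, use the operations on fibrant modules. By Lemma 2 these give fibrations or fibrant modules, and their strict universal properties are stable under substitution.

For the intuitionistic formers, the localisation of the resulting fibration represents the same functor as the candidate chosen in $\widehat{\mathcal X}$. In the case of $M$, this uses Lemma 2(b) and full faithfulness of $j$. For the linear formers, the corresponding statement is Lemma 3.

In each case we obtain an equivalence compatible with the elimination terms, and we use it as the marking. This is the required lift. The maps that $\mathbb T$ inverts are bijections in $\mathcal T$, and they require no further compatibility from $F$.

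**Identity types.** Lift the type $\mathrm{Id}$ chosen in $\widehat{\mathcal X}$, and then lift the term $\mathrm{refl}$, using the surjectivity of $F$.

**Positive types.** Given an instance over $W$, let $P_0$ be the corresponding flat module:
$$\mathbf I,\qquad A\otimes B,\qquad \varnothing,\qquad A\sqcup B,\qquad f_!A .$$
In $\mathcal T$, the set $\mathrm{Case}_P(\Xi;C)$ consists of the module maps $\Xi\otimes P_0\to C$. Through $j$ and the markings, the corresponding space in $\widehat{\mathcal X}$ is the space of such maps in $\mathcal R(W)$.

The candidate chosen in $\widehat{\mathcal X}$ is therefore a linear type $\pi$ with a map $P_0\to j\pi$. Present this by a strict map $P_0\to P_1$ with $P_1$ fibrant, and factor it as
$$P_0\rightarrowtail P\xrightarrow{\ \sim\ }P_1,$$
a monomorphism followed by a trivial fibration. Mark $P$ by $\pi$, and let $\iota$ be the monomorphism. It remains a monomorphism after any substitution.

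For the eliminator, put $K=K_PC$. An eliminator with its computation equation is an extension of the evaluation map $K\otimes P_0\to C$ along
$$K\otimes P_0\longrightarrow K\otimes P .$$
This map is a monomorphism by (1), and $C$ is fibrant. The eliminator of $\widehat{\mathcal X}$, with its computation path, is such an extension in $\mathcal R$. By the filler principle it is homotopic to a strict one.

**Induction rules.** The map $r$ has a retraction in $\mathcal T$, so it is a monomorphism in $\mathbf E$. A term $\mathrm{ind}(z)$ with its equation is a filler for a square with $r$ on the left and the fibration of $Z$ on the right. The model $\widehat{\mathcal X}$ supplies a filler in $\mathcal E$, and the filler principle makes it strict. This covers identity induction, function extensionality and (D).

#### Universes

With universes we repeat the construction, choosing the candidates more carefully. Choose inductively sufficiently large inaccessibles $\kappa_0<\kappa_1<\cdots$, above the sizes of $\mathcal X$ and $\widetilde D$. Form $\mathbf E$ in a Grothendieck universe containing all of them.

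The family $\mathrm{El}$ over $U_i$ in $\widehat{\mathcal X}$ is small, so it is classified by a map to $\lambda\mathsf U_{\kappa_i}$. Present this map by a fibration $\mathbf U_i\to\mathsf U_{\kappa_i}$, and take $\kappa_{i+1}$ larger than the size of $\mathbf U_i$.

For linear types, let $\mathsf U'_{\kappa_i}$ be the universe that (P4) provides in $\mathbf R$. Since $p^*$ is left Quillen, $p_*\mathsf U'_{\kappa_i}$ is fibrant. Maps from $V$ into it classify the fibrant modules over $V$ with $\kappa_i$-small fibres, and its localisation represents a subpresheaf of $\mathcal R^\simeq$. Present the classifying map of $j\,\mathrm{El}$ by a fibration $\mathbf U_i^\ell\to p_*\mathsf U'_{\kappa_i}$, with the same size bound.

The universal families pulled back to $\mathbf U_i$ and $\mathbf U_i^\ell$ are canonically marked. They have the following property.

> $(*)$ Suppose that a marked fibration or module over $V$ has $\kappa_i$-small fibres and is marked by $\mathrm{El}\,u$, for a code $u$ of level $i$ in $\widehat{\mathcal X}$. Then it is isomorphic to the pullback of the family over $\mathbf U_i$ or $\mathbf U_i^\ell$ along a strict map $c$. Moreover $\lambda c\simeq u$, compatibly with the markings.

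To see this, choose a strict classifying map into $\mathsf U_{\kappa_i}$ or $p_*\mathsf U'_{\kappa_i}$. By univalence, the marking makes $u$ a lift of this map up to homotopy. The filler principle gives a strict lift $c$.

Apply $(*)$ at level $i+1$ to $\mathbf U_i\to1$ and $\mathbf U_i^\ell\to1$. This defines the types $U_i$ and $U_i^\ell$ of $\mathcal T$ together with their codes. Define $\mathrm{El}$ on $\mathrm{Tm}(U_i)\cong y\mathbf U_i$ to be the inclusion of the summand of $\mathrm{Ty}$ indexed by the marked family over $\mathbf U_i$. Do the same for $U_i^\ell$.

Consider the presheaf of instances of a former. By the proof of Lemma 4, the instances decoded from codes of specified levels form a union of its summands. Different specifications give disjoint unions.

On these summands we choose the candidate and its code together. Construct the fibration or module as before, mark it by the decoding of the code chosen in $\widehat{\mathcal X}$, apply $(*)$, and *define* the type to be $\mathrm{El}\,c$. The decoding equation then holds strictly.

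Define the compatibility homotopy for the candidate by composing the one supplied by $(*)$ with the decoding path of $\widehat{\mathcal X}$. This makes $F$ respect the decoding equation as well. On the remaining summands, proceed as before.

It remains to check the smallness hypothesis of $(*)$. The negative formers and the construction of $P_0$ preserve $\kappa_i$-smallness, by inaccessibility. For $\mathrm{Id}$ and for $P_1$, use the decoding of any strict lift of the code of $\widehat{\mathcal X}$.

For the factorisation, take $P=P_1\times P_0^+$, where $P_0^+$ is the partial map classifier of $P_0$ in the topos $\mathbf R(W)$. This object has $\kappa_i$-small fibres, and $P_0\to P$ is a monomorphism. The object $P_0^+$ is injective, so $P\to P_1$ is a trivial fibration.

Finally, univalence is an induction rule, and these have already been treated.

#### End of the Proof of Theorem 5

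We have constructed a set-valued model $\mathcal T$ of $\mathbb T$ and a morphism $F:\mathcal T\to\widehat{\mathcal X}$. Evaluating at the empty context gives a trivial fibration from a large strict model to $\mathcal X$.

Enlarging the Grothendieck universe preserves small colimits in $\mathrm{Lex}(\mathbb T,\mathcal S)$, so it preserves cofibrant objects. If $\mathcal X$ is cofibrant, this trivial fibration therefore has a section. A retract of a set-valued functor is set-valued, so $\mathcal X$ is strict. ∎

### 4.4 Completeness

**Theorem 6 (Internal language).** *The functor $\mathrm{Loc}:\mathrm{Str}\to\mathrm{Hyp}$ is a localisation at the weak equivalences. This holds with or without universes.*

*Proof.* Let $\mathrm{Str}_c$ be the full subcategory of cofibrant objects of $\mathrm{Mod}$. By Theorem 5, it is an ordinary category contained in $\mathrm{Str}$. It contains the initial object and is closed under pushouts along cofibrations. By Theorem 4(b), $\mathrm{Loc}$ sends these colimits to colimits in $\mathrm{Hyp}$.

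By Theorem 4(d), weak equivalences satisfy two-out-of-three, and cofibrations that are weak equivalences are stable under pushout in $\mathrm{Str}_c$. Every map factors as a cofibration followed by a trivial fibration. A trivial fibration between strict models is a weak equivalence. So $\mathrm{Str}_c$ is a category of cofibrant objects.

Given $\mathcal T\in\mathrm{Str}_c$ and a morphism $\mathrm{Loc}\,\mathcal T\to H$, factor the corresponding morphism in $\mathrm{Mod}$ as
$$\mathcal T\longrightarrow\mathcal T'\longrightarrow H,$$
a cofibration followed by a trivial fibration. Then $\mathcal T'$ lies in $\mathrm{Str}_c$, and $\mathrm{Loc}\,\mathcal T'\simeq H$ by Theorem 4(c). This is the last hypothesis of (P3).

The same factorisation shows that every span in $\mathrm{Hyp}$ is the image of a span of cofibrations in $\mathrm{Str}_c$. Hence $\mathrm{Hyp}$ has finite colimits. By (P3), the restriction of $\mathrm{Loc}$ to $\mathrm{Str}_c$ is a localisation.

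Finally, for a strict model $\mathcal T$, run the small object argument in $\mathrm{Mod}$ on the map from the initial object to $\mathcal T$. Every stage is cofibrant, hence strict. So the lifting problems form sets, and the colimits are also colimits in $\mathrm{Str}$.

The construction is therefore the ordinary, functorial small object argument. It gives a functor $Q:\mathrm{Str}\to\mathrm{Str}_c$ and a natural weak equivalence $Q\mathcal T\to\mathcal T$. Thus $\mathrm{Str}_c$ and $\mathrm{Str}$ have the same localisation. ∎

A *signature* is a well-ordered list of type, linear type and term constants, each declared using the earlier ones.

**Corollary 7 (Soundness and completeness).** *Let $\mathcal T$ be the term model of a signature.*

(a) *Every interpretation of the constants in a linear hyperdoctrine extends to the whole syntax, uniquely up to contractible choice. Thus $\mathrm{Loc}\,\mathcal T$ is the free linear hyperdoctrine on the signature.*

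(b) *A type has a term if and only if it has a section under every such interpretation. Two terms, intuitionistic or linear, are propositionally equal if and only if they are homotopic under every such interpretation.*

*Proof.* Adjoin the constants successively in $\mathrm{Mod}$. Every stage is cofibrant, hence strict, so the result is the term model. Its universal property in $\mathrm{Mod}$ and Theorem 4(b) give (a). For (b), use the interpretation $q$ in $\mathrm{Loc}\,\mathcal T$, together with (P2). ∎

## 5 Some Homotopical Models: Monoidal Families

The models investigated in [V] are set-indexed families in a symmetric monoidal category. We can now replace sets by any ∞-topos and allow coefficients in an ∞-category.

**Theorem 8 (Families).** *Let $\mathcal Y$ be an ∞-topos and $\mathcal V$ a presentably symmetric monoidal ∞-category. Then*
$$\mathcal L(\Gamma)=\mathcal Y_{/\Gamma}\otimes\mathcal V$$
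*defines a linear hyperdoctrine in a larger Grothendieck universe. It is therefore presented by a strict model of the calculus.*

*Proof.* The tensor product is that of presentable ∞-categories [HA, §4.8.1]. On slices of $\mathcal Y$, both $f_!$ and $f^*$ preserve colimits, and they satisfy the Beck–Chevalley condition and the projection formula. Tensoring with $\mathcal V$ preserves the adjunction and both identities.

Presentability gives internal homs, finite products and coproducts, and the functors $f_*$. Passing to right adjoints in the two identities gives the Beck–Chevalley condition for $f_*$ and shows that $f^*$ preserves internal homs.

The colimit-preserving functor $\mathcal Y_{/\Gamma}\to\mathcal L(\Gamma)$ given by tensoring with the unit sends $f$ to $f_!I$. Its right adjoint is the comprehension $M$. Theorem 6 now provides the strict model. ∎

For $\mathcal Y=\mathcal S$ we have $\mathcal L(\Gamma)=\mathrm{Fun}(\Gamma,\mathcal V)$. The types $\Sigma^\ell$ and $\Pi^\ell$ are homotopy colimits and limits, and $MA$ is the family of spaces $\mathrm{Map}(I,A)$.

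**Corollary 9 (Parametrised spectra).** *The calculus with strict univalent universes has a strict model presenting parametrised spectra. In it, $\otimes$ is the fibrewise smash product, $M=\Omega^\infty$, and $!=\Sigma^\infty_+\Omega^\infty$.*

*Proof.* Take $\mathcal Y=\mathcal S$ and $\mathcal V=\mathrm{Sp}$, formed in a universe containing uncountable inaccessibles $\kappa_0<\kappa_1<\cdots$. At level $i$, take the families of $\kappa_i$-small spaces and the families of spectra with $\kappa_i$-small homotopy groups.

These presheaves are represented by the cores of the corresponding ∞-categories, which are $\kappa_{i+1}$-small. They are closed under the type formers by inaccessibility. Now apply Theorem 6 with universes. Finally, $!A$ is the colimit of the constant diagram $\mathbb S$ over $\Omega^\infty A$, which is $\Sigma^\infty_+\Omega^\infty A$. ∎

## 6 Conclusions and Future Work

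Linear dependent types stand in the same relation to indexed monoidal ∞-categories as ordinary dependent types do to locally cartesian closed ∞-categories. Every linear hyperdoctrine has a strict presentation, and the presentations recover all morphisms and their higher homotopies. The negative connectives keep their judgemental rules. For the positive ones, the dependent rule (D) expresses exactly the ∞-categorical universal property.

Several questions remain. Theorem 1 rules out the judgemental uniqueness rules and commuting conversions for $I$ and $!$, but we do not know whether those for $\otimes$, $\oplus$ and $\Sigma^\ell$ can be kept together with the strict negative rules. Our universes are related by $\mathrm{Lift}$, and judgemental cumulativity would need a further argument. We have not addressed normalisation or decidability of type checking. Our theorem concerns the indexed calculus, and does not cover Riley's bunched one.

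Corollary 9 also allows the comonad $\Sigma^\infty_+\Omega^\infty$ to be studied syntactically, in the presence of a univalent universe of spectra. This gives a setting for the question, raised in [V], of how the exponential modality relates to Goodwillie calculus.
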